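\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The optimal Bollob\'as theorem for weighted norms]{On the optimal Bollob\'as theorem for weighted norms of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Bollob\'as theorem for the whole weighted space $H_v(B_X;Y)$, where $v(x)=1-\|x\|^2$, $X$ is uniformly convex and $Y$ is arbitrary. The new function attains its weighted norm near the given point, polynomials keep their degree bound, and the modulus does not depend on the degree. The order of this modulus is optimal for Hilbert spaces, where it is $\ep^3$, and for $L_p$-spaces, where it is $\ep^{1+\max\{2,p\}}$. We also show that the Radon--Nikod\'ym property suffices for the denseness of the functions attaining their weighted norm, and that it characterizes denseness in all degrees under all renormings. This characterization fails if degree one is left out.
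\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Dantas and Medina \cite{DM} studied when a holomorphic function on the ball of a Banach space $X$ can be approximated by functions attaining their weighted norm. They showed that this can fail, and their main theorem is a positive result of Bollob\'as type for uniformly convex $X$. It says that a polynomial of degree at most $N$ which almost attains its weighted norm at $x$ is close to one which attains it near the complex line through $x$. Their modulus decays exponentially with $N$, and has order $\ep^{10}$ when $X$ is a Hilbert space. Later, Jim\'enez-Vargas, Ram\'irez and Villegas-Vallecillos \cite{JRV} gave a sufficient condition for a Bollob\'as theorem in a full weighted space, in terms of its predual, and verified it on the unit disc for the weights $(1-|z|^2)^\alpha$, $\alpha\ge1$. (They compare two points through their weighted evaluation functionals, which is a finer distance than ours.) Here we treat the full weighted space over every uniformly convex space, find the optimal order of the modulus, and determine which hypothesis is needed for denseness.

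\subsection{Preliminaries and notation}
All Banach spaces are complex and nonzero. The symbols $B_X$ and $S_X$ stand for the {\it open} unit ball and the unit sphere. As in \cite{DM}, a weight $v(x)=\widetilde v(\|x\|)$ is {\it admissible} if $\widetilde v$ is continuous and strictly decreasing on $[0,1]$ with $\widetilde v(1)=0$. The {\it standard weight} is $1-\|x\|^2$. The space $H_v(B_X;Y)$ consists of the holomorphic functions $f:B_X\to Y$ with
\[
\|f\|_v:=\sup_{z\in B_X}v(z)\|f(z)\|<\infty .
\]
It contains the space $H^\infty(B_X;Y)$ of bounded holomorphic functions, the space $\mathcal A_u(B_X;Y)$ of uniformly continuous ones, and the spaces $\Pol^N(X;Y)$, $N\ge1$, of continuous polynomials of degree at most $N$. The supremum norm on $B_X$ is $\|\cdot\|_\infty$. A function $f$ {\it attains its $v$-norm at} $y\in B_X$ if $v(y)\|f(y)\|=\|f\|_v$, and the prefix $\NA_v$ selects the functions of a space which do so at some point. We also put
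\[
b_v(f):=\limsup_{\|z\|\to1}v(z)\|f(z)\|,
\]
which vanishes when $f$ is bounded.

We abbreviate the Radon--Nikod\'ym property as RNP. Uniformly convex spaces have it. Stegall's variational principle \cite{Ste} will be used in the following form: if $\Omega$ is a nonempty closed bounded subset of a space $E$ with the RNP and $\varphi:\Omega\to\mathbb R$ is bounded and continuous, then there are $\ell\in E^*$ of arbitrarily small norm such that $\varphi+\re\ell$ attains its maximum on $\Omega$. We write $\delta_X$ for the modulus of convexity. By a theorem of Figiel \cite{Fig}, there is a universal constant $\Lambda\ge1$ such that
\begin{equation}\label{figiel}
\delta_X(s)/s^2\le \Lambda\,\delta_X(t)/t^2\qquad(0<s\le t\le2).
\end{equation}

\subsection{Our results}
Section \ref{Sec2} is about denseness. For the supremum norm, the RNP is known to be sufficient \cite{AAGM,CLS}, and it is explained in \cite{DM} why this does not directly give the weighted statement. We prove the weighted statement for every admissible weight, together with a converse (Theorem \ref{RNP}). The converse uses polynomials of degree one, and Theorem \ref{JT} shows that it has to.

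Section \ref{Sec3} contains the main result, Theorem \ref{main}. Compared with the main theorem of \cite{DM}, it applies to every function in $H_v(B_X;Y)$, it gives a point close to $x$ itself, and its modulus is $c\,\ep\,\delta_X(\ep/8)$ with $c$ universal. Theorem \ref{sharp} shows that no space has a modulus of better order than $\ep^3$, and that our order is optimal for all $L_p$-spaces with $1<p<\infty$. We end with general weights and two examples about the hypothesis of uniform convexity. We do not obtain an isometric description of the spaces satisfying the Bollob\'as theorem; see \cite{ACKLM} for the corresponding problem for operators.

\section{Denseness of the set $\NA_vH_v(B_X;Y)$}\label{Sec2}

\subsection{The Radon--Nikod\'ym property}

\begin{theorem}\label{RNP}
For a Banach space $X$, the following are equivalent.
\begin{itemize}
\item[(a)] $X$ has the RNP.
\item[(b)] For every equivalent norm on $X$, every admissible weight $v$ and every $Y$, the functions attaining their $v$-norm are $\|\cdot\|_v$-dense in $H_v(B_X;Y)$, and $\|\cdot\|_\infty$-dense in $H^\infty(B_X;Y)$, in $\mathcal A_u(B_X;Y)$ and in $\Pol^N(X;Y)$ for every $N\ge1$.
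\item[(c)] For every equivalent norm on $X$ and every $Y$, the set $\NA_v\Pol^1(X;Y)$ is dense in $\Pol^1(X;Y)$, where $v$ is the standard weight.
\end{itemize}
\end{theorem}

Two lemmas are needed. In the first, the weight is built into the set on which we optimize.

\begin{lemma}\label{affine}
Let $X$ have the RNP, let $v$ be admissible, and let $f\in H_v(B_X;Y)$ satisfy $b_v(f)<\|f\|_v$. Then there are $L\in\Pol^1(X;Y)$ with $\|L\|_\infty$ arbitrarily small such that $f+L$ attains its $v$-norm.
\end{lemma}

\begin{proof}
Choose $t\in(0,1)$ and $d>0$ with $v(z)\|f(z)\|\le\|f\|_v-d$ for $\|z\|>t$. Put
\[
\Omega=\{(\lambda v(z),z):\lambda\in\T,\ \|z\|\le t\},\quad \varphi(\mu,z)=|\mu|\,\|f(z)\|,\quad J(\mu,z)=(\mu,\mu z).
\]
Since $|\mu|\ge\widetilde v(t)>0$ on $\Omega$, the map $J$ is a homeomorphism of $\Omega$ onto a closed bounded subset of $\C\oplus_\infty X$. Stegall's principle, applied to $\varphi\circ J^{-1}$, gives $q\in\Pol^1(X;\C)$ of arbitrarily small norm such that
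\begin{equation}\label{var}
\psi_q(\mu,z):=\varphi(\mu,z)+\re\big(\mu q(z)\big)\quad\text{attains its maximum on }\Omega.
\end{equation}
Thus $v(\|f\|+|q|)$ attains its maximum over $t\overline{B_X}$ at some $y$. This maximum is at least $\|f\|_v$, so it is also the maximum over $B_X$ once $\|q\|_v<d$. Take $y_0\in S_Y$ with $\|f(y)+q(y)y_0\|=\|f(y)\|+|q(y)|$, and let $L=q(\cdot)y_0$.
\end{proof}

The second lemma is the theorem of Bourgain and Huff \cite{Bou,Huff}. We include a version of their argument because we need complex scalars.

\begin{lemma}\label{BH}
If $X$ fails the RNP, then for some equivalent norm on $X$ and some $Y$ the norm-attaining operators are not dense in $\mathcal L(X;Y)$.
\end{lemma}

\begin{proof}
There are $\gamma>0$ and a separable bounded set $D\subset X$ all of whose slices have diameter greater than $100\gamma$. The closure $C$ of $\operatorname{conv}(\T D)+\gamma B_X$ has the same property, and it is the closed ball of an equivalent norm. Let $(a_j)$ be dense in $\operatorname{conv}(\T D)$, and let $Y$ be $X$ with the norm
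\[
|z|^2=\|z\|^2+\sum_{j\ge1}2^{-j}d(z,\C a_j)^2 ,
\]
so that $\|z\|\le|z|\le\sqrt2\|z\|$. Suppose that an operator $S$ satisfies $\|Sz-z\|\le\gamma$ on $C$, and that $|S(\cdot)|$ attains its maximum on $C$ at $u$. Let $y=Su$, let $y^*\in S_{Y^*}$ satisfy $y^*(y)=|y|$, and choose $j$ with $\|y-a_j\|<3\gamma$. From $|y|\ge49\gamma$ we get $\|a_j\|\ge31\gamma$, and so $|y^*(a_j)|\ge\|a_j\|-8\gamma\ge\|a_j\|/2$.

Let $z_n\in C$ be such that $y_n=Sz_n$ satisfies $\re y^*(y_n)\to|y|$. Then $y^*(y_n-y)\to0$ and $2|y|^2+2|y_n|^2-|y+y_n|^2\to0$. The latter forces $d(y_n,\C a_j)\to d(y,\C a_j)$. Hence, for large $n$, we can write $y_n-y=\lambda_na_j+w_n$ with $\|w_n\|\le6\gamma$. Applying $y^*$ gives $\limsup|\lambda_n|\|a_j\|\le12\sqrt2\gamma$, and therefore $\limsup\|z_n-u\|\le25\gamma$. So $C$ has a slice of diameter at most $52\gamma$, a contradiction. The identity is thus not a limit of norm-attaining operators.
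\end{proof}

\begin{proof}[Proof of Theorem \ref{RNP}]
(a)$\Rightarrow$(b). Lemma \ref{affine} applies to every bounded $f\ne0$, which gives the assertions about $\|\cdot\|_\infty$. Now let $\|f\|_v=1$ and $\ep>0$, and choose $x$ with $(1+\ep)v(x)\|f(x)\|>1$. For $0<t<1$, the function $f_t=f(t\,\cdot)$ is bounded and $\|f_t\|_v\le1$. If $t$ is close to $1$, evaluation at $x$ shows that $\|f+\ep f_t\|_v>1\ge b_v(f+\ep f_t)$. Hence Lemma \ref{affine} applies to $f+\ep f_t$.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Fix an equivalent norm, a space $Y$ and an operator $T\neq0$. Take affine maps $g_n=c_n+S_n$, with $c_n\to0$ and $S_n\to T$, attaining their $v$-norms at points $x_n$. As $\|g_n(x_n)\|\ge\|g_n\|_v\to\|T\|_v>0$, we may assume that the numbers $r_n=\|x_n\|$ are bounded away from $0$. Choose $x_n^*\in S_{X^*}$ with $x_n^*(x_n)=r_n$ and put $T_n=S_n+r_n^{-1}x_n^*(\cdot)c_n$. Then $T_n\to T$. For $\|z\|=r_n$, convexity gives
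\[
\|T_nz\|\le\max_{\lambda\in\T}\|S_nz+\lambda c_n\|=\max_{\lambda\in\T}\|g_n(\lambda z)\|\le\|g_n(x_n)\|=\|T_nx_n\|.
\]
So $T_n$ attains its norm, and Lemma \ref{BH} yields (a).
\end{proof}

\subsection{A counterexample}
One might expect denseness in $\mathcal A_u(B_X;Y)$ or in $H_v(B_X;Y)$, under all renormings, to imply the RNP by itself. This is false. The idea of replacing functionals by polynomials in dentability arguments, with the predual of the James tree space as an example, goes back to Ghoussoub, Maurey and Schachermayer \cite{GMS}.

Let $JT$ be the complex James tree space, with unit vectors $e_s$ indexed by the dyadic tree. Let $\Gamma$ be the set of branches, and let $JT_*$ be the closed span of the coordinate functionals. We use the following results of Lindenstrauss and Stegall \cite{LS}, which pass to complex scalars by complexification. The space $JT_*$ fails the RNP and its dual is $JT$. For $z\in JT^*$ the limits $z(\gamma)=\lim_{s\in\gamma}z(e_s)$ exist, and $z\mapsto(z(\gamma))_{\gamma}$ is a bounded operator from $JT^*$ onto $\ell_2(\Gamma)$ with kernel $JT_*$.

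\begin{theorem}\label{JT}
Although $JT_*$ fails the RNP, it satisfies statement (b) of Theorem \ref{RNP} with $N\ge2$ in place of $N\ge1$.
\end{theorem}

\begin{proof}
Let $X$ be $JT_*$ with any equivalent norm. By the proofs of Lemma \ref{affine} and of (a)$\Rightarrow$(b), it suffices to find arbitrarily small $q\in\Pol^2(X;\C)$ satisfying \eqref{var}. We keep the notation of that lemma.

Let $\Pi$ be the Banach space of scalar polynomials of degree at most $2$ on $X^{**}$ which are weak$^*$ continuous on bounded sets. For a node $\tau$ and a level $m$, put $Q_{\tau,m}(z)=\sum_{s\ge\tau,\,|s|=m}z(e_s)^2$. These form a bounded subset of $\Pi$, because the vectors of each level are isometrically equivalent to an orthonormal system. Moreover,
\begin{equation}\label{limQ}
\lim_mQ_{\tau,m}(z)=\sum_{\gamma\ni\tau}z(\gamma)^2\qquad(z\in X^{**}).
\end{equation}
Indeed, this is clear for finite combinations of coordinate and branch functionals, and these are dense. A finite measure on $\Gamma$ is determined by the sets $\{\gamma:\gamma\ni\tau\}$, so $z\in X$ if and only if all the limits \eqref{limQ} vanish.

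Let $K$ be the closure of $\Omega$ in $\C\times(X^{**},w^*)$, a compact set. Let $\widehat\varphi$ be the upper semicontinuous envelope of $\varphi$ on $K$. For $q\in\Pi$, the function $\widehat\varphi+\re(\mu q(z))$ has maximum $\Phi(q):=\sup_\Omega\psi_q$ on $K$. For closed $F\subset K$, let $A(F)$ be the set of those $q$ for which this maximum is attained at some point of $F$. It is closed, since the maxima over $F$ and $K$ are Lipschitz functions of $q$.

{\it Step 1: for a residual set of $q$, all maximum points lie in $\C\times X$.} By \eqref{limQ}, $K\setminus(\C\times X)$ is covered by the countably many closed sets
\[
F=\{(\mu,z)\in K:\re(c\mu Q_{\tau,m}(z))\ge1\text{ for all }m\ge m_0\},
\]
where $\tau$ is a node, $m_0\in\N$ and $c\in\mathbb Q+i\mathbb Q$. Fix such an $F$, $q\in\Pi$ and $\ep>0$. Choose $(\mu,z)\in\Omega$ with $\psi_q(\mu,z)>\Phi(q)-\ep/2$, and then $m\ge m_0$ with $|c\mu Q_{\tau,m}(z)|<1/2$. For $q'=q-\ep cQ_{\tau,m}$ we have $\Phi(q')>\Phi(q)-\ep$, while the corresponding function is at most $\Phi(q)-\ep$ on $F$. So $q'\notin A(F)$, and $A(F)$ is nowhere dense.

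{\it Step 2: norm convergence.} Fix $\delta>0$ and a dense sequence $(d_i)$ in $\C\oplus_\infty X$. The sets $F_i=\{\omega\in K:\|J\omega-d_i\|\le\delta\}$ are closed, and by Step 1 the sets $A(F_i)$ cover a residual set. By Baire's theorem, the union $U_\delta$ of their interiors is dense in $\Pi$. Let $q\in U_\delta$, and let $A(F_i)$ contain the closed ball with center $q$ and radius $\theta>0$. Every norm-one functional $\ell$ on $\C\oplus_\infty X$ satisfies $\ell(J(\mu,z))=\mu q_\ell(z)$ for an affine $q_\ell\in\Pi$ of norm one. For $\omega\in\Omega$ we obtain
\[
\psi_q(\omega)+\theta\re\ell(J\omega)\le\Phi(q+\theta q_\ell)\le\Phi(q)+\theta\re\ell(d_i)+\theta\delta .
\]
Hence $\|J\omega-d_i\|\le\delta+(\Phi(q)-\psi_q(\omega))/\theta$. If $q$ belongs to the dense set $\bigcap_nU_{1/n}$ and $(\omega_k)\subset\Omega$ is a maximizing sequence for $\psi_q$, it follows that $(J\omega_k)$ is Cauchy. So $(\omega_k)$ converges in norm in $\Omega$, and \eqref{var} holds.
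\end{proof}

\section{The Bollob\'as theorem for the weighted norm}\label{Sec3}

In this section $v$ is the standard weight, unless stated otherwise. We first perturb $f$ so that it can almost attain its norm only near $x$, and then apply Lemma \ref{affine}. Perturbing by a peak function is an idea of Lindenstrauss \cite{Lind}, used for Bollob\'as theorems in \cite{KL,ChM,JRV}. For polynomials of degree $N$, our peak functions lose track of the argument of $x$ as $\|x\|$ approaches
\[
r_N:=\sqrt{N/(N+2)} .
\]
In that range we also compose with a map close to the identity, as is done in \cite{DM}. Our map is affine rather than linear, and this is what separates $x$ from its rotations.

\subsection{The main theorem}

\begin{theorem}\label{main}
There is a universal constant $c>0$ with the following property. Let $X$ be uniformly convex, let $Y$ be any Banach space, and let $0<\ep\le\rho\le1$. Suppose that $f\in H_v(B_X;Y)$ and $x\in B_X$ satisfy
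\[
\|f\|_v=1\qquad\text{and}\qquad v(x)\|f(x)\|\ge1-c\,\ep\,\delta_X(\rho/8).
\]
Then there are a polynomial $Q:X\to Y$ and $y\in B_X$ such that $f+Q$ attains its $v$-norm at $y$ and
\[
\|y-x\|\le\rho,\qquad\|Q\|_v\le\ep,\qquad\|Q\|_\infty\le\ep\|f(x)\|.
\]
If $f\in\Pol^N(X;Y)$, then $Q$ can be taken in $\Pol^N(X;Y)$.
\end{theorem}

By Lemma \ref{poly}(2) below, replacing $(\ep,\rho)$ with $(\ep/5N,\ep)$ gives the following strengthening of the main theorem of \cite{DM}, in its original normalization.

\begin{corollary}
Let $X$ be uniformly convex and $0<\ep\le1$. If $P\in\Pol^N(X;Y)$, $\|P\|_v=1$ and $v(x)\|P(x)\|\ge1-c\,\ep\,\delta_X(\ep/8)/(5N)$, then some $R\in\Pol^N(X;Y)$ with $\|P-R\|_\infty\le\ep$ attains its $v$-norm at a point $y$ with $\|y-x\|\le\ep$.
\end{corollary}

The proof of Theorem \ref{main} rests on four lemmas.

\medskip\noindent{\bf Notation}: For $a,b\in X$, put
\[
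\Delta(a,b)=\frac{\|a\|^2+\|b\|^2}{2}-\Big\|\frac{a+b}{2}\Big\|^2\ \ge\ \frac{(\|a\|-\|b\|)^2}{4}.
\]

\begin{lemma}\label{convex}
If $\|a\|,\|b\|\le2$ and $\|a-b\|\ge\rho>0$, then $\Delta(a,b)\ge\delta_X(\rho/4)/\Lambda$.
\end{lemma}

\begin{proof}
Assume that $d=\|a\|-\|b\|\ge0$. If $d\ge\rho/2$, then $\Delta(a,b)\ge\rho^2/16$ and we use \eqref{figiel} with $t=2$. Otherwise $b\ne0$, and $a'=\|b\|a/\|a\|$ satisfies $\|a'-b\|\ge\rho/2$. Put $\mu=(\|a\|+\|b\|)/2$, $m=\|a+b\|/2$ and $t=\rho/(2\|b\|)\in[\rho/4,2]$. Then $m\le d/2+\|a'+b\|/2\le\mu-\|b\|\delta_X(t)$. Hence
\[
\Delta(a,b)\ge\mu^2-m^2\ge\mu(\mu-m)\ge\|b\|^2\delta_X(t)\ge4\delta_X(\rho/4)/\Lambda.\qedhere
\]
\end{proof}

\begin{lemma}\label{poly}
Let $P\in\Pol^N(X;Y)$. Then:
\begin{enumerate}
\item $\|P(z)\|\le(\|z\|/r_N)^N\|P\|_v/(1-r_N^2)$ whenever $\|z\|\ge r_N$;
\item $\|P\|_\infty\le5N\|P\|_v$;
\item $v(z)\|P(z+h)-P(z)\|\le20N\|h\|\|P\|_v$ for $z\in B_X$ and $\|h\|\le1/N$.
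\end{enumerate}
\end{lemma}

\begin{proof}
Let $M(t)=\sup_{\|z\|\le t}\|P(z)\|$, so that $M(t)\le\|P\|_v/(1-t^2)$ for $t<1$. The maximum principle for $\lambda\mapsto\lambda^NP(z/\lambda)$ shows that $M(t)/t^N$ is nonincreasing. This gives (1), and also (2), since $r_N^{-N}/(1-r_N^2)\le e(N+2)/2\le5N$. For (3), put $t=\max\{\|z\|,1/2\}$. Then
\[
v(z)M(t+1/N)\le v(z)(1+2/N)^NM(t)\le\tfrac43e^2\|P\|_v\le10\|P\|_v ,
\]
and we apply the Schwarz lemma on the ball with center $z$ and radius $1/N$.
\end{proof}

\begin{lemma}\label{peak}
Let $r=\|x\|\le r_N$, $s=v(x)$ and $\kappa=1-2r^2/(Ns)\ge0$. There is $k\in\Pol^N(X;\C)$ with $k(x)=1/s$ and $\|k\|_\infty\le e/s$ such that, writing $\tau=v(z)/s$,
\[
v(z)|k(z)|\le\tau e^{1-\tau}e^{-2\kappa\Delta(z,x)}\le1\qquad(z\in B_X).
\]
If $r=r_N$, then $k$ is $N$-homogeneous.
\end{lemma}

\begin{proof}
Choose $x^*\in X^*$ with $\|x^*\|=r$ and $x^*(x)=r^2$, and put
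\[
\xi=\frac{x^*(z)-r^2}{s},\qquad k(z)=\frac1s\Big(1+\frac{2\xi}{N}\Big)^N=\frac1s\Big(\kappa+\frac{2x^*(z)}{Ns}\Big)^N.
\]
Note that $\kappa=0$ when $r=r_N$. Let $D=\|z\|^2-2\re x^*(z)+r^2$. Direct computation gives $2\re\xi=1-\tau-D/s$ and $|\xi|^2\le r^2D/s^2$. Therefore
\[
s|k(z)|=\Big(1+\frac{4\re\xi}{N}+\frac{4|\xi|^2}{N^2}\Big)^{N/2}\le\exp\Big(2\re\xi+\frac{2|\xi|^2}{N}\Big)\le\exp\Big(1-\tau-\frac{\kappa D}{s}\Big).
\]
Finally, $\|\frac{z+x}2\|^2\ge2r\|\frac{z+x}2\|-r^2\ge\re x^*(z)$, which means that $D\ge2\Delta(z,x)$. As $s\le1$, both estimates follow.
\end{proof}

\begin{lemma}\label{map}
Let $x\in B_X$ and $0<\theta\le1/2$. Put
\[
\beta=1-\theta\|x\|^2,\qquad\alpha=\sqrt{\beta/(1-\theta)},\qquad Az=(1-\theta)\alpha z+\theta x .
\]
Then $1\le\alpha\le1+\theta$, $A(x/\alpha)=x$ and $\beta v(x/\alpha)=v(x)$. For $z\in B_X$ we have $Az\in B_X$, $\|Az-z\|\le2\theta$ and
\[
v(Az)\ge\beta v(z)+2\theta\Delta(\alpha z,x).
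\]
\end{lemma}

\begin{proof}
Since $Az=(1-2\theta)\alpha z+2\theta\frac{\alpha z+x}{2}$, the convexity of $\|\cdot\|^2$ gives
\[
\|Az\|^2\le(1-\theta)\alpha^2\|z\|^2+\theta\|x\|^2-2\theta\Delta(\alpha z,x).
\]
This is the last inequality of the statement, and it shows that $Az\in B_X$. The bound on $\|Az-z\|$ follows from $(1-\theta)\alpha=\sqrt{\beta(1-\theta)}\in[1-\theta,1]$. The other assertions are direct computations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\sigma=\ep/4000$, $\omega=\delta_X(\rho/8)/\Lambda\le1$ and $\eta=\sigma\omega/10$. We take $c=1/(40000\Lambda)$, so the hypothesis reads $s\|f(x)\|\ge1-\eta$, where $s=v(x)$. Let $y_0=f(x)/\|f(x)\|$. We will find a polynomial $Q_0$, of degree at most $N$ if $f\in\Pol^N(X;Y)$, such that
\begin{equation}\label{cost}
\|Q_0\|_v\le83\sigma,\qquad\|Q_0\|_\infty\le1660\sigma/s,
\end{equation}
and such that $g=f+Q_0$ satisfies
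\begin{equation}\label{gap}
\sup_{z\in B_X,\ \|z-x\|\ge\rho}v(z)\|g(z)\|\le1+\sigma-\frac{\sigma\omega}{4}<1+\sigma-2\eta\le\|g\|_v .
\end{equation}
This is enough. Indeed, $b_v(g)\le1<\|g\|_v$, so Lemma \ref{affine} gives an arbitrarily small affine $L$ such that $g+L$ attains its $v$-norm at some $y$. If $L$ is small, \eqref{gap} forces $\|y-x\|<\rho$. Since $1/s\le2\|f(x)\|$, \eqref{cost} gives the required bounds for $Q=Q_0+L$.

If a degree bound $N$ is prescribed, we use it. Otherwise we fix any $N\ge4/s$.

\medskip\noindent{\it Case 1: $Ns\ge4$.} Here $\|x\|\le r_N$, and Lemma \ref{peak} applies at $x$ with $\kappa\ge1/2$. Let $Q_0=\sigma k(\cdot)y_0$. Then \eqref{cost} holds and $v(x)\|g(x)\|\ge1-\eta+\sigma$. If $\|z-x\|\ge\rho$, then $\Delta(z,x)\ge\omega$ by Lemma \ref{convex}, and so
\[
v(z)\|g(z)\|\le1+\sigma e^{-\omega}\le1+\sigma-\sigma\omega/2 .
\]

\medskip\noindent{\it Case 2: $f\in\Pol^N(X;Y)$ and $Ns<4$.} Let $x'=x$ if $\|x\|\le r_N$, and $x'=r_Nx/\|x\|$ otherwise. Then $v(x')=\max\{s,2/(N+2)\}<4/N$. Let $k$ be given by Lemma \ref{peak} at $x'$. We have $k(x)\ge\|f(x)\|$: this is clear if $x'=x$, and otherwise it follows from the homogeneity of $k$ and Lemma \ref{poly}(1). Hence $f_1=f+\sigma k(\cdot)y_0$ satisfies
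\[
1+\sigma-2\eta\le v(x)\|f_1(x)\|\le\|f_1\|_v\le1+\sigma .
\]
Since $\tau e^{1-\tau}\le3/4$ for $\tau\ge2$, we also have
\begin{equation}\label{inner}
v(w)\|f_1(w)\|\le1+3\sigma/4\qquad\text{whenever }v(w)\ge8/N .
\end{equation}

Apply Lemma \ref{map} at $x$ with $\theta=\sigma/N$, and define $g=\beta\,f_1\circ A\in\Pol^N(X;Y)$. Then
\[
\|g\|_v\ge v(x/\alpha)\|g(x/\alpha)\|=v(x)\|f_1(x)\|\ge1+\sigma-2\eta .
\]
Let $z\in B_X$ with $\|z-x\|\ge\rho$. As $\theta\le\rho/2$, we have $\|\alpha z-x\|\ge\rho/2$, so $\Delta(\alpha z,x)\ge\omega$ by Lemma \ref{convex}. Lemma \ref{map} now gives
\[
v(z)\|g(z)\|\le\Big(1-\frac{2\theta\omega}{v(Az)}\Big)\,v(Az)\|f_1(Az)\| .
\]
If $v(Az)\ge8/N$, this is at most $1+3\sigma/4$ by \eqref{inner}. If $v(Az)<8/N$, it is at most $(1-\sigma\omega/4)(1+\sigma)$. This proves \eqref{gap}.

It remains to estimate $Q_0=g-f$. Since $1-\beta\le\theta$ and $\|Az-z\|\le2\theta\le1/N$, Lemma \ref{poly}(3) yields
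\[
\|Q_0\|_v\le\sigma+\theta\|f_1\|_v+\|f_1\circ A-f_1\|_v\le\sigma+2\sigma+80\sigma .
\]
By Lemma \ref{poly}(2), $\|Q_0\|_\infty\le415N\sigma\le1660\sigma/s$, and \eqref{cost} holds.
\end{proof}

\subsection{Optimality of the modulus}
The obstruction below is an affine map, while the perturbation may be any element of $H_v(B_X;Y)$. It therefore applies to all our spaces of functions at once.

\begin{theorem}\label{sharp}
Suppose that either $p=2$ and $X$ is arbitrary, or $2<p<\infty$ and $X=X_1\oplus_pZ$ for some Banach spaces $X_1$ and $Z$. There is $C=C(p)$ such that, for every small enough $\ep>0$, there exist $Y$, $f\in\Pol^1(X;Y)$ and $x\in B_X$ with
\[
\|f\|_v=1,\qquad v(x)\|f(x)\|\ge1-C\ep^{p+1},
\]
for which no $g\in H_v(B_X;Y)$ with $\|g-f\|_v\le\ep$ attains its $v$-norm at a point $y$ with $\|y-x\|\le\ep$.
\end{theorem}

Call {\it Bollob\'as modulus} of one of our classes of functions the supremum $\eta(\ep)$ of those $\eta$ with the following property: for every $Y$, if $f$ is in the class, $\|f\|_v=1$ and $v(x)\|f(x)\|\ge1-\eta$, then some $g$ in the class with $\|g-f\|_v\le\ep$ attains its $v$-norm within distance $\ep$ of $x$. Recall that $\delta_{L_p}(t)\ge c_pt^{\max\{2,p\}}$ for $1<p<\infty$ (see \cite{LT}). Theorems \ref{main} and \ref{sharp} give the following.

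\begin{corollary}
Let $X=L_p(\mu)$ have dimension at least $2$, where $1<p<\infty$. For each of the classes $H_v$, $H^\infty$, $\mathcal A_u$ and $\Pol^N$, $N\ge1$,
\[
\eta(\ep)\asymp\ep^{1+\max\{2,p\}}\qquad(\ep\to0),
\]
with constants depending only on $p$. For every Hilbert space, $\eta(\ep)\asymp\ep^3$.
\end{corollary}

The range space will be an $\ell_p$-sum with a small flat cap on its sphere.

\begin{lemma}\label{cap}
Let $Z$ be a Banach space, $p\ge2$, $0<R\le1/2$ and $0<\eta\le R^p/8$. There is a norm on $Y=\C\oplus Z$ such that
\begin{enumerate}
\item $\frac12\max\{|a|,\|b\|\}\le\|(a,b)\|\le(|a|^p+\|b\|^p)^{1/p}$;
\item $\|(a,b)\|=(|a|^p+\|b\|^p)^{1/p}$ if $\|b\|\ge R|a|$;
\item $\|(a,b)\|=(1-\eta)|a|$ if $\|b\|\le R|a|/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\|(a,b)\|=\max\Big\{(1-\eta)|a|,\ \sup_{t\ge R}\frac{|a|+t^{p-1}\|b\|}{(1+t^p)^{1-1/p}}\Big\}.
\]
Letting $t\to\infty$ gives the lower bound in (1). H\"older's inequality and its equality case give the upper bound and (2). The quotient decreases for $t\ge\|b\|/|a|$. So in case (3) the supremum is at most $|a|(1+R^p/4)(1+R^p)^{-1/2}\le|a|(1-R^p/8)$.
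\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\gamma=1$ if $p=2$, and $\gamma=(2^{p-2}+1)/(2^{p-2}-1)$ if $p>2$. Put $R=200\gamma\ep$ and $\eta=C\ep^{p+1}$. The constants implied by $O(\cdot)$ below depend only on $p$, and not on $C$. We take $\ep$ small, so that in particular $R\le1/16$ and $\eta\le R^p/8$. Let $Y$ be given by Lemma \ref{cap}, with $Z=X$ if $p=2$.

If $p=2$, put $f(z)=(1,\sqrt2z)$ and $x=0$, and note that $(1-t^2)^2(1+2t^2)\le1$ on $[0,1]$. If $p>2$, let $r=1/\sqrt3$, the maximum point of $t(1-t^2)$. Choose $u\in S_{X_1}$ and $u^*\in S_{X_1^*}$ with $u^*(u)=1$, and put $f(z_1,z_2)=(u^*(z_1),z_2)$ and $x=(ru,0)$. In both cases Lemma \ref{cap} gives $0<\|f\|_v\le1$ and $v(x)\|f(x)\|\ge(1-\eta)\|f\|_v$. It suffices to prove the last assertion of the theorem for this $f$, because it then holds for $f/\|f\|_v$.

Suppose that $g=(g_1,g_2)$ satisfies $\|g-f\|_v\le\ep$ and attains its $v$-norm at $y$, where $\|y-x\|\le\ep$. We will show that $\eta=O(\ep^{p+1})$, which is a contradiction for large $C$.

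There are $w\in S_Z$ and $\lambda_0\in[0,\ep]$ such that $y=z(\lambda_0)$, where $z(\lambda)=\lambda w$ if $p=2$, and $z(\lambda)=(y_1,\lambda w)$ with $\|y_1-ru\|\le\ep$ if $p>2$. Choose $w^*\in S_{Z^*}$ with $w^*(w)=1$, and put
\[
a(\lambda)=g_1(z(\lambda)),\qquad b(\lambda)=w^*\big(g_2(z(\lambda))\big)\qquad(|\lambda|\le1/4).
\]
Here $\|z(\lambda)\|\le0.9$, so both coordinates of $(g-f)(z(\lambda))$ have norm at most $11\ep$. It follows that $\|g_2(y)\|\le13\ep\le R|a(\lambda_0)|/4$, and that $|b(\lambda)|\ge R|a(\lambda)|$ for $R\le|\lambda|\le2R$. By Lemma \ref{cap} and the maximality of $y$,
\begin{equation}\label{key}
v(z(\lambda))^p\big(|a(\lambda)|^p+|b(\lambda)|^p\big)\le(1-\eta)\,v(y)^p|a(\lambda_0)|^p\qquad(R\le|\lambda|\le2R).
\end{equation}

\medskip\noindent{\it The case $p=2$.} Let $\nu$ be the harmonic measure of the circle $|\lambda|=R$ at $\lambda_0$. By the Cauchy estimates, $b(\lambda)-b(\lambda_0)=(\sqrt2+O(\ep))(\lambda-\lambda_0)$ on this circle. Thus
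\[
\int|a|^2d\nu\ge|a(\lambda_0)|^2,\qquad\int|b|^2d\nu\ge\int|b-b(\lambda_0)|^2d\nu=2(R^2-\lambda_0^2)+O(\ep^3).
\]
We integrate \eqref{key} and divide by $|a(\lambda_0)|^2=1+O(\ep)$ to obtain
\[
(1-R^2)^2\big(1+2R^2-2\lambda_0^2+O(\ep^3)\big)\le(1-\eta)(1-\lambda_0^2)^2 .
\]
The left side is $(1-\lambda_0^2)^2+O(\ep^3)$, so $\eta=O(\ep^3)$.

\medskip\noindent{\it The case $p>2$.} We have $v(y)\le v(z(0))$ and $v(z(\lambda))=1-(\|y_1\|^p+|\lambda|^p)^{2/p}$, with $\|y_1\|=r+O(\ep)$. Since $2r^2=1-r^2$, Taylor's formula in the variable $|\lambda|^p$ gives
\[
\frac{v(z(0))^p}{v(z(\lambda))^p}=1+r^{-p}|\lambda|^p+O(\ep^{p+1})\qquad(|\lambda|\le2R).
\]
The Cauchy estimates give $b(\lambda)=\lambda+b(0)+O(\ep^2)$ for these $\lambda$. By the convexity of $|\cdot|^p$,
\[
|b(\lambda)|^p\ge|\lambda|^p+p|\lambda|^{p-2}\re\big(\overline{b(0)}\lambda\big)-O(\ep^{p+1}).
\]
As $|a(\lambda_0)|^p=r^p+O(\ep)$, the terms $|\lambda|^p$ cancel in \eqref{key}. For $R\le|\lambda|\le2R$ we are left with
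\begin{equation}\label{key2}
|a(\lambda)|^p+p|\lambda|^{p-2}\re\big(\overline{b(0)}\lambda\big)\le(1-\eta)|a(\lambda_0)|^p+O(\ep^{p+1}).
\end{equation}
For $j=1,2$, let $m_j$ be normalized arc length on the circle $|\lambda|=jR$, and let $P_j\ge1/3$ be the Poisson kernel of this circle at $\lambda_0$. Define
\[
d\nu=\sum_{j=1}^2\Big(\frac{P_j(\lambda)}{2}+(-1)^{j+1}\frac{\gamma\lambda_0\re\lambda}{(jR)^2}\Big)dm_j .
\]
This measure is positive, because $\gamma\lambda_0/R\le1/200$. For $h$ holomorphic near $|\lambda|\le2R$ we have $\int h\re\lambda\,dm_j=(jR)^2h'(0)/2$, and so $\int h\,d\nu=h(\lambda_0)$. In particular, $\nu$ is a probability measure and $\int|a|^pd\nu\ge|a(\lambda_0)|^p$. Moreover,
\[
\int\lambda|\lambda|^{p-2}d\nu=\frac{\lambda_0R^{p-2}}{2}\big(1+2^{p-2}+\gamma(1-2^{p-2})\big)=0 .
\]
Integrating \eqref{key2} against $\nu$ gives $\eta|a(\lambda_0)|^p=O(\ep^{p+1})$, as required.
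\end{proof}

\subsection{Other weights and more examples}
If we only ask, as in \cite{DM}, that $y$ be close to the line through $x$, then every admissible weight is allowed.

\begin{proposition}
Let $X$ be uniformly convex, let $v$ be admissible, and let $\ep,\rho\in(0,1]$. Put $d=\rho\,\delta_X(\rho)$ and
\[
\kappa=1-\max_{0\le t\le1-d}\widetilde v(t+d)/\widetilde v(t)>0 .
\]
If $f\in H_v(B_X;Y)$, $\|f\|_v=1$ and $v(x)\|f(x)\|\ge1-\ep\kappa/4$, then some $g$ with $\|g-f\|_v\le\ep$ attains its $v$-norm at a point $y$ with $d(y,\C x)\le\rho$. If $f$ lies in $H^\infty$, $\mathcal A_u$ or $\Pol^N$, then $g$ can be taken in the same space, with $\|g-f\|_\infty\le\ep\|f\|_\infty$.
\end{proposition}

\begin{proof}
Let $u=x/\|x\|$ and let $u^*\in S_{X^*}$ satisfy $u^*(u)=1$; if $x=0$, take $u=0$ and $u^*=0$. Suppose that $d(z,\C x)\ge\rho$. Then $\|z\|\ge|u^*(z)|+d$. This is clear if $x=0$. Otherwise, rotate $z$ so that $u^*(z)\ge0$ and use
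\[
u^*(z)+\|z\|\le\big\|z+\|z\|u\big\|\le2\|z\|(1-\delta_X(\rho)),\qquad\|z\|\ge\rho .
\]
For $0<t<1$, the function $h(z)=f(tu^*(z)u)$ belongs to $\mathcal A_u(B_X;Y)$ and has $\|h\|_v\le1$. It satisfies $v(z)\|h(z)\|\le1-\kappa$ when $d(z,\C x)\ge\rho$. Thus $g_0=f+\frac\ep2h$ satisfies $v\|g_0\|\le1+\frac\ep2(1-\kappa)$ on that set. On the other hand, $v(x)\|g_0(x)\|$ exceeds this number when $t$ is close to $1$. Since $b_v(g_0)\le1$, Lemma \ref{affine} finishes the proof.
\end{proof}

We return to the standard weight. The last two results show that uniform convexity is not necessary for the Bollob\'as theorem in $H_v$, but that it cannot be weakened to complex uniform convexity, a property which $L_1[0,1]$ has \cite{Glo}.

\begin{proposition}
For $X=\ell_1^n$, the Bollob\'as modulus of $H_v$ is positive.
\end{proposition}

\begin{proof}
Fix $\ep\in(0,1]$. By the argument in Case 1 of Theorem \ref{main}, it suffices to find $\kappa_0>0$ and, for each $x\in B_X$, a bounded holomorphic function $h$ with $v(x)h(x)=1$, $\|h\|_v\le2$ and $v(z)|h(z)|\le1-\kappa_0$ for $\|z-x\|\ge\ep$.

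For $u\in S_X$ with nonnegative coordinates, let $q(z)=M\sum_jz_j-\sum_j(z_j-u_j)^2$. The points $w\in S_X$ with $\re\sum_jw_j=1$ have real coordinates. So for large $M$, compactness gives $\re q(w)<\re q(u)$ for all $w\in S_X$ with $\|w-u\|\ge\ep/4$. Rotating coordinates and using compactness again, we find $d>0$ and finitely many polynomials with the following property: for each $u\in S_X$, one of them satisfies $\re q(w)\le\re q(u)-2d$ whenever $w\in S_X$ and $\|w-u\|\ge\ep/2$.

Let $r=\|x\|$, and take $k$ from Lemma \ref{peak} with $N\ge4/v(x)$. Then $v(z)|k(z)|\le\exp(-(\|z\|-r)^2/4)$. If $r\le\ep/4$, we take $h=k$. Otherwise let $q$ correspond to $u=x/r$, and put $G(z)=q(z/r)-q(u)$. The functions $G$ are uniformly bounded and uniformly Lipschitz on $B_X$. Hence there are $\gamma,\theta\in(0,1)$, independent of $x$, such that $\theta\|G\|_\infty\le\gamma^2/8$, and $\re G(z)\le-d$ whenever $\|z-x\|\ge\ep$ and $|\|z\|-r|\le\gamma$. The function $h=ke^{\theta G}$ has the required properties.
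\end{proof}

\begin{proposition}
For $X=L_1[0,1]$, there is $Y$ such that $\NA_vH_v(B_X;Y)$ is not $\|\cdot\|_v$-dense in $H_v(B_X;Y)$.
\end{proposition}

\begin{proof}
As in \cite{Lind}, let $Y$ be $X$ with an equivalent locally uniformly convex norm, and let $f$ be the identity. Suppose that $g$ attains its $v$-norm at $y$ and that $\|g-f\|_v$ is small. Then $\|y\|$ is close to $1/\sqrt3$, and by the Cauchy estimates $g$ is bi-Lipschitz on $\frac34B_X$. Let $z_n=(1+\epsilon_n)y$, where $(\epsilon_n)$ are the Rademacher functions. Then $z_n\to y$ weakly, $\|z_n\|\to\|y\|$ and $\|z_n-y\|=\|y\|$.

Scalar polynomials on a space with the Dunford--Pettis property, such as $L_1[0,1]$, are weakly sequentially continuous \cite{Ryan}. As the Taylor series of $g$ converges uniformly on $\frac34B_X$, we get $g(z_n)\to g(y)$ weakly. Also $\limsup\|g(z_n)\|\le\|g(y)\|$ by the maximality of $y$. Local uniform convexity gives $g(z_n)\to g(y)$ in norm, and hence $z_n\to y$ in norm, a contradiction.
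\end{proof}

\end{document}
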